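\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\mZ{\mathbb{Z}}
\def\mQ{\mathbb{Q}}
\def\mR{\mathbb{R}}
\def\mF{\mathbb{F}}
\def\mG{\mathbb{G}}
\def\CO{\mathcal{O}}
\def\CG{\mathcal{G}}
\def\CL{\mathcal{L}}
\def\CM{\mathcal{M}}
\def\CP{\mathcal{P}}
\def\CR{\mathcal{R}}
\def\CV{\mathcal{V}}
\def\mfp{\mathfrak{p}}
\def\mfa{\mathfrak{a}}
\def\Ks{K^{\mathrm{s}}}
\def\et{\mathrm{et}}
\def\ins{\mathrm{ins}}
\def\Fr{\mathrm{Fr}}
\def\Ver{\mathrm{Ver}}
\def\sHom{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}

\title{The inseparability of $p$-power division points on abelian varieties over function fields}
\author{Claude}
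\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D. R\"ossler proved that on an abelian variety over a global field of characteristic $p$, the $p^n$-th roots of a point of infinite order are inseparable when $n$ is large. We prove that they are as inseparable as they can be, up to an error bounded independently of $n$, and we do so over function fields of any transcendence degree over any algebraically closed field of characteristic $p$. We deduce that the infinitely $p$-divisible separable points of a semiabelian variety are sums of torsion points and constant points. For simple abelian varieties we also obtain a Mordell--Weil theorem over the separable closure, and the exact order of growth of the least positive height of a rational point with a separable $p^n$-th root.
\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $K$ is a finitely generated extension of $k$, with separable closure $\Ks$ and algebraic closure $\bar K$. If $\Lambda$ is an abelian group, we put $\Lambda^\#:=\bigcap_n p^n\Lambda$. Our finite group schemes are commutative. A superscript $0$ denotes the identity component, and connected finite group schemes over a field are called infinitesimal.

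Let $A$ be an abelian variety over $K$. R\"ossler \cite[Th.~1.3]{Ros1} proved that $A(\Ks)^\#$ is a torsion group if $k=\bar\mF_p$ and $K/k$ has transcendence degree one. This analogue of Manin's theorem of the kernel had been conjectured by Benoist, Bouscaren and Pillay \cite{BBP}. It says that the $p^n$-th roots of a point of infinite order are eventually inseparable. We shall determine how inseparable they are, with no assumption on $k$ or on $K$.

We need three definitions. Let $G$ be a semiabelian variety over $\Ks$. A point of $G(\Ks)$ is {\it constant} if it lies in $u(G_0(k))$ for some semiabelian variety $G_0$ over $k$ and some homomorphism $u:G_{0,\Ks}\to G$. It is {\it special} if it is the sum of a constant point and a torsion point. The constant points form a divisible group, so a point is special as soon as a non-zero multiple of it is. The special points are just the torsion points if $k=\bar\mF_p$, or if $G$ is an abelian variety with vanishing $\Ks/k$-trace.

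For $x\in A(\Ks)$, let $A_x$ be the smallest abelian subvariety of $A_{\Ks}$ such that the image of $x$ in $A/A_x$ is special. When $k=\bar\mF_p$, this is the identity component of the Zariski closure of $\mZ x$.

For $y\in A(\bar K)$, let $H(y)$ be the smallest infinitesimal subgroup scheme of $A_{\Ks}$ such that the image of $y$ in $A/H(y)$ is rational over $\Ks$. The existence of $A_x$ and $H(y)$ is checked in Section \ref{s2}. We have $H(y)=0$ if and only if $y\in A(\Ks)$, and $H(y)\subseteq A[p^n]^0$ if $p^ny\in A(\Ks)$.

\begin{theor}\label{main}
Let $x\in A(\Ks)$. There is an integer $c\geqslant 0$ such that
$$H(y)\supseteq A_x[p^{n-c}]^0$$
for all $n\geqslant c$ and all $y\in A(\bar K)$ with $p^ny=x$.
\end{theor}

R\"ossler's theorem is the assertion that, in his setting, $H(y)\neq0$ when $A_x\ne0$ and $n$ is large. Theorem \ref{main} is optimal apart from the value of $c$. Indeed, a positive multiple of $x$ is the sum of a constant point and a point of $A_x$, so it has $p^n$-th roots $y$ with $H(y)\subseteq A_x[p^n]^0$.

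The first consequence is the theorem of the kernel for all semiabelian varieties over all function fields.

\begin{theor}\label{kernel}
Let $G$ be a semiabelian variety over $K$. Then $G(\Ks)^\#$ is the sum of its torsion subgroup and of the group of constant points.
\end{theor}

By contrast, Theorem \ref{main} itself is false for semiabelian varieties; a counterexample closes Section \ref{s3}.

We next translate Theorem \ref{main} into statements about degrees. Let $\hat h$ be the N\'eron--Tate height attached to a symmetric ample line bundle on $A$ and to a polarised normal projective model of $K$. Slopes of $p$-divisible groups are normalised so that $\mQ_p/\mZ_p$ has slope $0$ and $\mu_{p^\infty}$ has slope $1$.

\begin{theor}\label{degrees}
Suppose that $g:=\dim A\geqslant1$. Let $x\in A(K)$ satisfy $A_x=A$.

{\rm (a)} Suppose that $K/k$ has transcendence degree one, and let $\lambda$ be the least non-zero slope of $A[p^\infty]$. If $p^ny=x$, then $[K(y):K]_\ins=p^{\,n/\lambda+O(1)}$, where the error term is bounded independently of $n$ and $y$.

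{\rm (b)} If $f:A'\to A$ is an isogeny over $\Ks$ and $x\in f(A'(\Ks))$, then $\deg_\ins(f)\leqslant C\,\hat h(x)^g$, where $C$ is independent of $x$ and $f$.
\end{theor}

The exponent in (b) cannot be lowered in general, as one sees by taking $A$ of $p$-rank $0$, $f=[p^n]$ and $x=p^nx_0$.

For the next theorem, suppose that $A$ is geometrically simple, and let $\CO$ be the ring of integers of the centre $E$ of $\End_{\Ks}(A)\otimes\mQ$. Suppose also that $\CO\subseteq\End_K(A)=\End_{\Ks}(A)$; this can be arranged by an isogeny and a finite separable extension of $K$. Let $\Sigma$ be the set of primes $\mfp\mid p$ of $\CO$ such that $A[\mfp^\infty]$ is not \'etale. Let $\CO_\Sigma$ be the semilocal ring of $\CO$ at $\Sigma$, and put
$$\delta:=\frac1{[E:\mQ]}\sum_{\mfp\in\Sigma}[E_\mfp:\mQ_p].$$

\begin{theor}\label{MW}
{\rm (a)} The quotient of $A(\Ks)$ by its special points is a torsion free $\CO_\Sigma$-module, and all its submodules of finite rank are finitely generated. If $k$ is countable, it is free.

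{\rm (b)} Suppose that $A(K)$ contains a non-special point. There are $C_1,C_2>0$ such that, for all $n\geqslant 0$,
$$C_1\,p^{2\delta n}\leqslant\min\{\hat h(x)\ :\ x\in A(K)\cap p^nA(\Ks),\ x\textrm{ not special}\}\leqslant C_2\,p^{2\delta n}.$$
\end{theor}

For example, if $k=\bar\mF_p$ and $\End_{\Ks}(A)=\mZ$, then $A(\Ks)$ modulo torsion is a free $\mZ_{(p)}$-module. The main theorem of \cite{Ros1} says that it contains no copy of $\mQ$.

Our proofs do not make the constants above explicit. We therefore add an explicit bound, proved by a different method. It has the right order of magnitude when $\delta=1/2$, for instance for ordinary elliptic curves defined over $\bar\mF_p$.

\begin{prop}\label{explicit}
Suppose that $K$ is the function field of a smooth projective curve over $k$, heights being normalised so that closed points have degree one. Let $A/K$ be any abelian variety with everywhere semistable reduction, and let $\nu\geqslant1$ annihilate the component groups of its N\'eron model. If $x\in A(K)\cap p^nA(\Ks)$, then $2\nu\,\hat h(x)\in p^n\mZ$. In particular, $p^n\leqslant 2\nu\,\hat h(x)$ unless $x$ is special.
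\end{prop}

Several related results have appeared since \cite{Ros1}. R\"ossler \cite[Th.~1.4]{Ros2} proved the conjecture of Esnault and Langer that points which are indefinitely Verschiebung divisible over $K$ are torsion, of order prime to $p$, modulo the trace. For $A$ simple of positive $p$-rank over a finitely generated field, Ambrosi \cite{Amb} proved that the infinitely $p$-divisible points over the {\it perfect} closure are torsion, and he gave a criterion for the group of perfect points to be finitely generated. His results concern the \'etale part of the Kummer class of $x$, whereas ours concern its infinitesimal part. Criteria for the finiteness of $A(\Ks)[p^\infty]$, the subject of the second theorem of \cite{Ros1}, are given in \cite[Th.~1.2]{Ros2} and \cite[Th.~1.1.3]{DA}; we add nothing to them. Theorem \ref{main} is the infinitesimal counterpart of the Kummer theory of Bashmakov, Ribet and Bertrand (see \cite{Rib} and \cite[Th.~5.2]{Ber}), with $H(y)$ in the role of the Galois group.

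The proof of Theorem \ref{main} goes as follows. We first show that all the groups $H(y)$ are controlled by a single $p$-divisible group $Z'$. A rigidity property of $p$-divisible groups with constant Newton polygon then reduces the problem to a curve over a finite field. There, the Dieudonn\'e module of $Z'$ is constrained by the crystalline monodromy group of the $1$-motive attached to $x$. The overconvergent monodromy group contains the translations by the Dieudonn\'e module of $A_x$. These translations respect the slope filtration, so by D'Addezio's parabolicity theorem \cite{DA} they belong to the convergent monodromy group as well. This forces $Z'$ to be large.

The idea of applying the results of \cite{DA} and de Jong's theorem to the $1$-motive of $x$ is Ambrosi's \cite{Amb}. D'Addezio and van Hoften \cite{DvH}, extending work of Chai, showed that parabolicity also governs the monodromy of semisimple overconvergent $F$-isocrystals over the separable closure of the function field; this is the closest precedent for Proposition \ref{finite} below. The passage from Kummer theory to freeness in Theorem \ref{MW} is as in Larsen's work \cite{Lar}. The proof of Proposition \ref{explicit} is a variant of Raynaud's argument on the divisibility of heights \cite[Th.~6.2]{EL}, which is also developed in \cite{Ros2}.

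The results are proved in the order in which they were stated. Section \ref{s5} does not depend on the others.

We shall use the Lang--N\'eron theorem in the following form (see \cite[\S7 and Th.~9.15]{Con}). Let $A(K)_0\subseteq A(K)$ be the divisible group of constant points that come from the $K/k$-trace of $A$. Then $A(K)/A(K)_0$ is finitely generated, and $\hat h$ is positive definite on its tensor product with $\mR$. Since special points have height zero, their classes form its torsion subgroup.

\section{Proof of Theorem \ref{main}}\label{s2}

We start with the existence and the formal properties of $H(y)$ and $A_x$. Torsors and quotients are taken in the fppf topology.

\begin{lemma}\label{tors}
Let $\Gamma$ be an infinitesimal group scheme over a field $F$ and let $P$ be a $\Gamma$-torsor. There is a smallest subgroup scheme $\langle P\rangle\subseteq\Gamma$ such that $P/\langle P\rangle$ has an $F$-point. Its formation commutes with separable algebraic extensions of $F$. If $h:\Gamma\to\Gamma'$ is a homomorphism of infinitesimal group schemes, then $\langle h_*P\rangle=h(\langle P\rangle)$.
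\end{lemma}

{\bf Proof.} A torsor under an infinitesimal group scheme has exactly one geometric point. Hence, if $P/\Delta_1$ and $P/\Delta_2$ have $F$-points, so does the non-empty closed subscheme $P/(\Delta_1\cap\Delta_2)$ of their product. This gives the existence of $\langle P\rangle$. Similarly, for $\Delta'\subseteq\Gamma'$, the scheme $P/h^{-1}(\Delta')$ is a non-empty closed subscheme of $(h_*P)/\Delta'$, so one has an $F$-point if and only if the other does. This gives the last assertion. Finally, $\langle P_{F^{\rm s}}\rangle$ is stable under Galois conjugation, so it descends to some $\Delta\subseteq\Gamma$. The unique $F^{\rm s}$-point of $P/\Delta$ is Galois invariant, hence rational over $F$. Thus $\Delta=\langle P\rangle$. \qed

Let $y\in A(\bar K)$. Choose an infinitesimal $\Gamma\subseteq A_{\Ks}$ such that the image of $y$ in $A/\Gamma$ is $\Ks$-rational; the kernel of a high power of Frobenius will do, and so will any larger group. The fibre $P$ of $A\to A/\Gamma$ through $y$ is a $\Gamma$-torsor, and $\langle P\rangle$ has the property that defines $H(y)$. From the lemma and the definition we get
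\begin{equation}\label{func}
H(\phi(y))=\phi(H(y)),\qquad H(y+z)=H(y)
\end{equation}
for every $\Ks$-homomorphism of abelian varieties $\phi:A\to A'$ and every $z\in A(\Ks)$.

Let $x\in A(\Ks)$. The endomorphisms that send $x$ to a special point span a left ideal of the semisimple algebra $\End_{\Ks}(A)\otimes\mQ$. This ideal is generated by $1-e$ for some idempotent $e$. Choose $m\geqslant1$ such that $me$ is an endomorphism and $z:=(m-me)(x)$ is constant. An endomorphism sends $x$ to a special point if and only if it vanishes on $(me)(A)$. By Poincar\'e reducibility, the same holds for homomorphisms from $A$ to any abelian variety. Hence $A_x$ exists and equals $(me)(A)$, and we have
\begin{equation}\label{decomp}
mx=x_1+z,\qquad x_1\in A_x(\Ks),\qquad A_{x_1}=A_x,\qquad z\textrm{ constant}.
\end{equation}

We now construct the group $Z'$. A {\it triple} $(A,B,x)$ over an integral $\mF_p$-scheme $S$ consists of an abelian scheme $A$, an abelian subscheme $B$, both with constant Newton polygon, and a section $x\in B(S)$. Put $X:=A[p^\infty]$ and $Y:=B[p^\infty]$. Since the $p$-ranks are constant, the connected parts $X^0$ and $Y^0$ are $p$-divisible groups over $S$. The $p$-divisible group of the $1$-motive attached to $x$ is an extension
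$$0\to X\to M\stackrel{d}{\to}\mQ_p/\mZ_p\to0,$$
in which the fibre of $M[p^n]$ over $p^{-n}$ is the torsor $[p^n]^{-1}(x)\subseteq A$. Let $T$ be the Tate module of the \'etale group $M^\et:=M/X^0$. It is a lisse $\mZ_p$-sheaf with a surjection $d:T\to\mZ_p$, and $M^\et=T\otimes\mQ_p/\mZ_p$. Define
$$Z:=\sHom(T,X^0),\qquad \iota:X^0\to Z,\quad \iota(v)(t):=d(t)\,v.$$
The identity of $T$ gives an embedding $\mQ_p/\mZ_p\hookrightarrow\sHom(T,M^\et)$. Let $N$ be the inverse image of this subgroup in $\sHom(T,M)$. We obtain an extension of $p$-divisible groups with constant Newton polygons
$$0\to Z\to N\to\mQ_p/\mZ_p\to0.$$
Let $P_n$ be the fibre of $N[p^n]$ over $p^{-n}$. It is the $Z[p^n]$-torsor of homomorphic sections of $M[p^n]\to M^\et[p^n]=T/p^nT$. All these constructions commute with base change.

Suppose that $S$ is the spectrum of a field, and put $\Gamma_n:=\langle P_n\rangle\subseteq Z[p^n]$. Multiplication by $p$ maps $P_{n+1}$ to $P_n$, so $p\,\Gamma_{n+1}=\Gamma_n$ by Lemma \ref{tors}. The $\Gamma_n$ therefore increase, and their union $Z'$ is a $p$-divisible subgroup of $Z$. Choose $c$ such that the finite group scheme $Z'[p]$ is contained in $\Gamma_{c+1}$. For $n\geqslant c$, the group $\Gamma_{n+1}$ is then the inverse image of $\Gamma_n$ under $p:Z'\to Z'$. By induction,
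\begin{equation}\label{sandwich}
Z'[p^{n-c}]\subseteq\Gamma_n\subseteq Z'[p^n]\qquad(n\geqslant c).
\end{equation}
We call the triple {\it full} if $\iota(Y^0)\subseteq Z'$. By Lemma \ref{tors}, this property is unaffected by separable algebraic extensions of the field. We call a triple over $K$ {\it non-degenerate} if $A_x=B$, that is, if no non-zero $\Ks$-endomorphism of $B$ sends $x$ to a special point.

Theorem \ref{main} will follow from the next three propositions, whose proofs are postponed.

\begin{prop}\label{ladic}
Let $(A,B,x)$ be a triple over $K$ and let $\ell\neq p$ be a prime. Let $V(x)$ be the extension of $\mQ_\ell$ by $V_\ell B$ given by the Kummer class of $x$. The triple is non-degenerate if and only if the largest semisimple quotient of the $\Gal(\Ks|K)$-module $V(x)$ has dimension one.
\end{prop}

\begin{prop}\label{gener}
Consider a triple over an integral, normal, noetherian $\bar\mF_p$-scheme $S$. Let $O$ be a valuation ring and let $\Spec O\to S$ be a morphism. If the triple is full over the residue field of $O$, then it is full over the fraction field of $O$.
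\end{prop}

\begin{prop}\label{finite}
If $k=\bar\mF_p$ and $K/k$ has transcendence degree one, then every non-degenerate triple over $K$ is full.
\end{prop}

{\bf Proof of Theorem \ref{main}} (granting the three propositions). We first show that every non-degenerate triple over $K$ is full. If $K=k$, then $B=0$ and there is nothing to prove.

Suppose that $K/k$ has transcendence degree one. Choose a smooth $\bar\mF_p$-algebra $R_0\subseteq k$ and a smooth curve $S\to\Spec R_0$ with geometrically connected fibres, such that $S_k$ has function field $K$ and the triple comes from a triple over $S$. Then $V(x)$ is a lisse sheaf on $S$. By the specialisation theorem \cite[Th.~8.18.2]{Katz}, the monodromy group of a lisse sheaf on a geometric fibre of such a family is, over a dense open subset of the base, conjugate to that on the geometric generic fibre. So by Proposition \ref{ladic} there is a closed point $t\in\Spec R_0$ such that the triple is non-degenerate over $\bar\mF_p(S_t)$. By Proposition \ref{finite} it is full over this field.

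Choose a valuation ring $\mathfrak o\supseteq R_0$ of $k$ with centre $t$ and residue field $\bar\mF_p$. Let $O$ be the local ring of $S_{\mathfrak o}$ at the generic point of its closed fibre. It is a localisation of an \'etale algebra over the Gauss extension of $\mathfrak o$, hence a valuation ring. Its fraction field is $K$ and its residue field is $\bar\mF_p(S_t)$. By Proposition \ref{gener}, the triple is full over $K$.

Suppose that the transcendence degree is at least two. Extend the triple to a smooth affine $k$-variety $S$ with function field $K$, and let $\Pi$ be the image of $\pi_1(S)$ in ${\rm GL}(V(x))$. The Frattini subgroup of $\Pi$ is open \cite[\S10.6]{Serre}, so it defines a connected finite \'etale cover of $S$. By Bertini's theorem \cite[Th.~6.3]{Jou}, there is a smooth curve $C\subseteq S$ with irreducible inverse image in this cover. Then $\pi_1(C)$ surjects onto $\Pi$. By Proposition \ref{ladic} and the previous case, the triple is full over $k(C)$. The local ring of $S$ at the generic point of $C$ is regular, so it is dominated by a valuation ring of $K$ with the same residue field. Proposition \ref{gener} shows again that the triple is full over $K$.

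Now let $x$ be as in the theorem, and write $mx=x_1+z$ as in (\ref{decomp}). Choose constant points $z_n$ with $p^nz_n=z$. If $p^ny=x$, then $my-z_n$ is a $p^n$-th root of $x_1$, and $H(my-z_n)=mH(y)\subseteq H(y)$. So we may replace $x$ by $x_1$. After a finite separable extension of $K$, we then have a non-degenerate triple $(A,A_x,x)$ over $K$, which is full.

Let $c$ be as in (\ref{sandwich}), let $n\geqslant c$ and let $p^ny=x$. View $y$ as a point of $M[p^n]$ and let $\epsilon\in T/p^nT$ be its image, so that $d(\epsilon)=1$. Over $\Ks$, evaluation at $\epsilon$ is a homomorphism ${\rm ev}:Z[p^n]\to X^0[p^n]$ with ${\rm ev}\circ\iota={\rm Id}$. It also maps $P_n$ equivariantly to the fibre of $M[p^n]$ over $\epsilon$, which is the fibre of $A\to A/A[p^n]^0$ through $y$. By Lemma \ref{tors},
$$H(y)={\rm ev}(\Gamma_n)\supseteq{\rm ev}(Z'[p^{n-c}])\supseteq{\rm ev}(\iota(Y^0[p^{n-c}]))=A_x[p^{n-c}]^0.$$
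This is the required inclusion. \qed

In what follows, the {\it radical} of an object of finite length is the kernel of the projection onto its largest semisimple quotient.

{\bf Proof of Proposition \ref{ladic}.} The radical $W$ of $V(x)$ is contained in $V:=V_\ell B$. We must show that $W=V$ if and only if the triple is non-degenerate. The radical does not change under finite Galois extensions of $K$, so we may make such extensions freely.

Write $K=k(S_0)$, where $S_0$ is a geometrically integral variety over a finitely generated field $k_0\subseteq k$, in such a way that $B$ and $x$ are defined over $K_0:=k_0(S_0)$. The image of $\Gal(\Ks|K)$ in $\Gal(K_0^{\rm s}|K_0)$ is the normal subgroup $\Gal(K_0^{\rm s}|K_0k_0^{\rm s})$. Hence $W$ is stable under $\Gal(K_0^{\rm s}|K_0)$. By the theorem of Tate, Zarhin and Mori (see \cite{Zar}), this group acts semisimply on $V$, with commutant $\End_{K_0}(B)\otimes\mQ_\ell$. By Clifford's theorem, $\Gal(\Ks|K)$ also acts semisimply on $V$.

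Suppose that $W\neq V$. Then some non-zero $e\in\End_{K_0}(B)\otimes\mQ_\ell$ vanishes on $W$. Since $V(x)/W$ is semisimple, the extension $e_*V(x)$ splits. By the Lang--N\'eron theorem, the Kummer map
$$(B(K)/B(K)_0)\otimes\mQ_\ell\to H^1(K,V)$$
is injective, so $e(x)$ vanishes in its source. The map $\End_K(B)\otimes\mQ\to(B(K)/B(K)_0)\otimes\mQ$, $\phi\mapsto\phi(x)$, is therefore not injective, and the triple is degenerate.

Conversely, suppose that $\phi(x)$ is special for some endomorphism $\phi\ne0$. Replacing $\phi$ by a multiple and enlarging $K$, we may assume that $\phi$ is defined over $K$ and that $\phi(x)\in B(K)_0$. Then $\phi_*V(x)$ splits, so $\phi$ extends to an equivariant map $V(x)\to V$. Its target is semisimple, so it vanishes on $W$. Hence $W\neq V$. \qed

The two remaining proofs use the following rigidity statement.

\begin{lemma}\label{rigid}
Let $Q_1,Q_2$ be $p$-divisible groups with constant Newton polygons over an integral, normal, noetherian $\bar\mF_p$-scheme $S$. Let $R$ be an integrally closed domain with algebraically closed fraction field, and let $\Spec R\to S$ be a morphism. For every geometric point $\Spec\Omega\to\Spec R$, the map
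$$\Hom_R(Q_1,Q_2)\otimes\mQ\to\Hom_\Omega(Q_1,Q_2)\otimes\mQ$$
is bijective.
\end{lemma}

{\bf Proof.} By a theorem of Oort and Zink \cite[Cor.~3.2]{OZ}, over the perfection of the universal pro-finite \'etale cover of $S$, each $Q_i$ is isogenous to a group defined over $\bar\mF_p$. The ring $R$ is perfect and has no non-trivial finite \'etale cover, so the same holds over $R$. We may thus assume that the $Q_i$ are defined over $\bar\mF_p$. By the Dieudonn\'e--Manin classification, $\Hom(Q_1,Q_2)\otimes\mQ$ is then the same over all algebraically closed fields. It is also the same over $R$, because a homomorphism over $R$ is determined by its generic fibre. \qed

{\bf Proof of Proposition \ref{gener}.} Let $F$ be the fraction field and $\kappa$ the residue field of $O$. Write $Z'(F)$ and $Z'(\kappa)$ for the groups $Z'$ formed over these fields. Let $\Delta_n$ be the schematic closure of $\langle P_{n,F}\rangle$ in $Z[p^n]_O$. Since $O$ is a valuation ring, $\Delta_n$ is a finite locally free subgroup scheme. The finite $O$-scheme $P_n/\Delta_n$ has an $F$-point, hence an $O$-point, hence a $\kappa$-point. Thus $\langle P_{n,\kappa}\rangle\subseteq\Delta_{n,\kappa}$.

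Let $\bar O$ be a valuation ring of $\bar F$ that dominates $O$. Over $\bar F$, choose an isogeny from $Z/Z'(F)$ to a $p$-divisible group $Q$ defined over $\bar\mF_p$, and let $h:Z_{\bar F}\to Q_{\bar F}$ be the resulting homomorphism. By Lemma \ref{rigid}, after multiplying the isogeny by a power of $p$, we may assume that $h$ extends to $\bar O$. By flatness $h$ vanishes on every $\Delta_n$, so its special fibre vanishes on $Z'(\kappa)$. By hypothesis, the special fibre of $h\circ\iota:Y^0\to Q$ is then zero. By Lemma \ref{rigid}, so is its generic fibre. Hence $Y^0_F\to Z_F/Z'(F)$ is zero. \qed

{\bf Proof of Proposition \ref{finite}.} The triple comes from a triple over a smooth, affine, geometrically connected curve $U$ over a finite field $\mF_q$. Let $K_0$ be the function field of $U$. It suffices to prove fullness over $K_0$, and we are free to shrink $U$ and to enlarge $\mF_q$.

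{\it Step 1: a subgroup of $N$.} By (\ref{sandwich}), each $P_n/Z'[p^n]$ has a $K_0$-point. These points are unique, hence compatible, so they split $N/Z'\to\mQ_p/\mZ_p$ over $K_0$. We get a $p$-divisible subgroup $N'\subseteq N_{K_0}$ that surjects onto $\mQ_p/\mZ_p$ and satisfies $N'\cap Z=Z'$.

We claim that, after shrinking $U$, the group $N'$ extends to a $p$-divisible subgroup of $N$ over $U$. Let $R$ be the integral closure of $\CO(U)$ in $\bar K_0$. By the Dieudonn\'e--Manin classification, there are a $p$-divisible group $Q$ over $\bar\mF_p$ and homomorphisms $j:Q\to N$ and $j':N\to Q$ over $\bar K_0$, such that $j$ has image $N'$ and $j'j=p^a$ for some $a$. By Lemma \ref{rigid} we may assume that $j$ and $j'$ extend to $R$. Then $\ker j\subseteq Q[p^a]$ is finite and finitely presented over $R$. Every non-zero element of $R$ divides a non-zero element of $\CO(U)$, so after shrinking $U$ the group scheme $\ker j$ is locally free. Now $Q_R/\ker j$ is a $p$-divisible subgroup of $N_R$. Its $p^n$-torsion is the base change of the closure of $N'[p^n]$ in $N[p^n]$, because both are flat and they have the same generic fibre. Since $R$ is faithfully flat over $\CO(U)$, these closures form a $p$-divisible group. This proves the claim, and we keep the name $N'$ for the extension.

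{\it Step 2: isocrystals.} Enlarge $\mF_q$ so that there is a point $u\in U(\mF_q)$. For a $p$-divisible group $Q$ over $U$, let $D(Q)$ be the dual of its contravariant Dieudonn\'e $F$-isocrystal, and let $\omega(Q)$ be the fibre of $D(Q)$ at $u$. This is a vector space over the fraction field $\mQ_q$ of $W(\mF_q)$. The functor $D$ is covariant and exact, and $D(\mQ_p/\mZ_p)$ is the unit object $\mathbf 1$. We use the following results.

\begin{itemize}
\item[(i)] The functor $D$ is fully faithful up to isogeny (Berthelot and Messing \cite{BM}). The functor from overconvergent to convergent $F$-isocrystals is fully faithful (Kedlaya \cite{Ked}).
\item[(ii)] $D(X)$ comes from a semisimple overconvergent $F$-isocrystal $\CV$, whose endomorphism algebra is $\End_{K_0}(A)\otimes\mQ_p$ (P\'al \cite[Th.~1.1 and 1.2]{Pal}, de Jong \cite[Th.~2.6]{dJ}).
\item[(iii)] $D(M)$ comes from an overconvergent $F$-isocrystal $\CM$ (Ambrosi \cite[Cor.~3.3.3.1]{Amb}). By (i), $\CM$ is an extension of $\mathbf 1$ by $\CV$.
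\item[(iv)] Let $\CG\subseteq\CG^\dagger\subseteq{\rm GL}(\omega(M))$ be the Tannaka groups of the isocrystal $D(M)$ and of the overconvergent isocrystal $\CM$, with Frobenius structures forgotten. Then $\CG$ is the stabiliser in $\CG^\dagger$ of the slope filtration (D'Addezio \cite[Th.~1.1.1]{DA}; no semisimplicity is required).
\end{itemize}

Let $\CR\subseteq\CV$ be the radical of $\CM$ as an overconvergent isocrystal without Frobenius structure. We claim that its fibre $\CR_u$ contains $\omega(Y)$.

First, $\CR$ is stable under Frobenius. Indeed, the Frobenius pull-back $F^*$ is exact and preserves ranks, and $F^*\CM\simeq\CM$. Comparing lengths, we see that $F^*$ sends the simple constituents of $\CM$ to simple objects. So $F^*(\CM/\CR)$ is semisimple. Hence $F^*\CR$ contains $\CR$, and the two are equal because they have the same rank. In the same way, the radical of $\CV$ is stable under Frobenius. By (ii) it is a direct summand, and hence zero. So $\CV$ remains semisimple when its Frobenius structure is forgotten.

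Since $\CM/\CR$ is a semisimple isocrystal, the sequence of horizontal sections
$$0\to H^0(\CV/\CR)\to H^0(\CM/\CR)\to\mQ_q\to0$$
is exact. It is compatible with the semilinear Frobenius operators $\Phi$. The space $H^0(\CV/\CR)$ embeds in a quotient of $\omega(X)$. By Weil's theorem for $A_u$, the $q$-power Frobenius does not have the eigenvalue $1$ on $\omega(X)$. So the $\mQ_p$-linear endomorphism $\Phi-1$ of $H^0(\CV/\CR)$ is injective, hence bijective. Therefore $1\in\mQ_q$ lifts to a section fixed by $\Phi$. This means that $\CM/\CR\to\mathbf 1$ splits as a morphism of $F$-isocrystals.

By (ii), there is an $e\in\End_{K_0}(A)\otimes\mQ_p$ whose kernel on $\CV$ is $\CR$. By the splitting, $e$ extends to a morphism $\CM\to\CV$. By (i), after multiplication by a power of $p$, we have $e\in\End_{K_0}(A)\otimes\mZ_p$ and $e$ extends to a homomorphism $M\to X$. The torsors $e_*([p^n]^{-1}(x))$ are then trivial, so $e(x)$ vanishes in $\varprojlim A(K_0)/p^n=A(K_0)\otimes\mZ_p$. By non-degeneracy, evaluation at $x$ is an injection $\Hom_{K_0}(B,A)\to A(K_0)$, and it remains injective after tensoring with $\mZ_p$. Hence $e$ vanishes on $B$, which proves the claim.

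{\it Step 3: translations.} For $v\in\omega(X)$, let $g_v$ be the automorphism $w\mapsto w+d(w)v$ of $\omega(M)$. The kernel of the action of $\CG^\dagger$ on $\omega(X)$ is an algebraic subgroup of the vector group formed by the $g_v$. So it equals $\{g_v:v\in W\}$ for a $\CG^\dagger$-stable subspace $W\subseteq\omega(X)$. The action of $\CG^\dagger$ on $\omega(M)/W$ factors through the Tannaka group of $\CV$, which is reductive because $\CV$ is semisimple. Hence $\omega(M)/W$ is semisimple, and
$$W\supseteq\CR_u\supseteq\omega(Y).$$
The proper steps of the slope filtration of $D(M)$ are contained in $D(X^0)$, and each $g_v$ is the identity on $\omega(X^0)$. By (iv), we conclude that $g_v\in\CG$ for all $v\in\omega(Y)$.

{\it Step 4: conclusion.} The Dieudonn\'e crystal commutes with twisting by a lisse $\mZ_p$-sheaf, as one checks modulo $p^n$ by finite \'etale descent. So $D(\sHom(T,M))=\sHom(D(M^\et),D(M))$. This isocrystal contains $D(N')$, and hence $\omega(N')$ is a $\CG$-stable subspace of $\Hom(\omega(M^\et),\omega(M))$. Since $N'\to\mQ_p/\mZ_p$ is not zero, $\omega(N')$ contains a section $s$ of the projection $\omega(M)\to\omega(M^\et)$. Let $v\in\omega(Y^0)$. Then $g_v$ lies in $\CG$ and acts trivially on $\omega(M^\et)$, so that
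$$\iota(v)=g_v\circ s-s\in\omega(N').$$
Thus $\iota$ induces the zero map $\omega(Y^0)\to\omega(N/N')$. As $\omega$ is faithful, $\iota(Y^0)\subseteq N'$. Over $K_0$ we obtain $\iota(Y^0)\subseteq N'\cap Z=Z'$. \qed

\section{Proof of Theorem \ref{kernel}}\label{s3}

Constant points lie in $G(\Ks)^\#$, so we have to show that every $x\in G(\Ks)^\#$ is special. We may replace $x$ by a non-zero multiple, $K$ by a finite separable extension, and $G$ by an isogenous semiabelian variety. So we assume that $x\in G(K)$ and that $G$ is an extension of $A=A_{0,K}\times A_1$ by $\mG_m^r$, where $A_0$ is defined over $k$ and $A_1$ has vanishing $\Ks/k$-trace.

The image $\bar x$ of $x$ in $A$ has $p^n$-th roots $y$ with $H(y)=0$ for every $n$. By Theorem \ref{main} we have $A_{\bar x}[p]^0=0$, so $A_{\bar x}=0$ and $\bar x$ is special. Homomorphisms between abelian varieties over $k$ are defined over $k$, so we may assume that $\bar x=(a,0)$ with $a\in A_0(k)$.

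{\it Reduction to the case $A_1=0$.} The sets of $p^n$-th roots of $x$ in $G(\Ks)$ are finite and non-empty, so there is a compatible system $(y_n)$ of such roots. Its image in $A_1$ is an element $t$ of $T_1:=\varprojlim A_1(\Ks)[p^n]$. Let $L\subseteq T_1$ be the image of $\varprojlim G(\Ks)[p^n]$. Since $x\in G(K)$, the class of $t$ in $T_1/L$ is Galois invariant.

By \cite[Th.~1.1.2]{DA}, the rational \'etale $p$-adic Tate module of an abelian variety over a finitely generated field of characteristic $p$ is a semisimple Galois module. Passing to a normal subgroup as in the proof of Proposition \ref{ladic}, we see that the same holds over $K$. So the submodule $T_1\otimes\mQ$ is semisimple. It has no non-zero invariants, because $A_1(K)$ is finitely generated. Hence $(T_1/L)\otimes\mQ$ has none either, and $p^bt\in L$ for some $b$. Subtracting a lift of $p^bt$ from the system $(p^by_n)$, we find that $p^bx$ is infinitely $p$-divisible in the group of $\Ks$-points of $\ker(G\to A_1)$. We may thus assume that $A_1=0$.

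{\it The case $A_1=0$.} The extension $G$ is given by points $q_1,\dots,q_r\in A_0^\vee(K)$. Let $S$ be a normal projective $k$-variety with function field $K$ on which the $q_i$ are morphisms. They define an extension $G_S$ of $A_0\times S$ by $\mG_m^r$. For $b\in A_0(k)$, let $L_b$ be the corresponding line bundle on $A_0^\vee$. A point of $G(K)$ over $b$ is an $r$-tuple of non-zero rational sections of the bundles $q_i^*L_b$. It therefore has an $r$-tuple of Weil divisors on $S$, which depends additively on the point.

Let $y_n\in G(\Ks)$ satisfy $p^ny_n=x$. Its image in $A_0$ is a $p^n$-th root of $a$, so it lies in $A_0(k)$. The conjugates of $y_n$ therefore differ from $y_n$ by elements of $\mu_{p^n}(\Ks)^r=1$, and $y_n\in G(K)$. The divisors of $x$ are thus divisible by every $p^n$, so they vanish. Hence $x\in G_S(S)$, and all the $q_i^*L_a$ are trivial.

Fix $s_0\in S(k)$, and let $B\subseteq A_0^\vee$ be the abelian subvariety generated by the images of the maps $q_i-q_i(s_0)$. A suitable sum of these maps is a surjection $\sigma:S^m\to B$. Since $L_a$ is algebraically trivial, $\sigma^*L_a$ is a tensor product of pull-backs of the $q_i^*L_a$, so it is trivial. Restricting to a closed subvariety of $S^m$ that is generically finite onto $B$ and pushing divisors forward, we see that $L_a|_B$ has finite order. After replacing $x$ by a multiple, $a$ lies in the abelian subvariety $A_2:=(A_0^\vee/B)^\vee$ of $A_0$. The $q_i$ have constant images in $A_2^\vee$. So the inverse image of $A_2\times S$ in $G_S$ is $G_2\times S$, for a semiabelian variety $G_2$ over $k$. Now $x$ is a morphism from the projective variety $S$ to the fibre of $G_2$ over $a$, which is affine. Hence $x\in G_2(k)$, and $x$ is constant. \qed

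{\bf Remark.} The deficient points of Jacquinot and Ribet \cite{JR} show that Theorem \ref{main} does not extend to semiabelian varieties. Let $J$ be an ordinary elliptic curve over $\mF_p$, with Frobenius $\Fr$ and Verschiebung $\Ver$. Let $\CP$ be the Poincar\'e biextension of $J\times J$, and let $G_q$ be the extension $\CP|_{J\times q}$ of $J$ by $\mG_m$. The isomorphisms $\CP(\Fr\,q,q)\simeq\CP(q,\Ver\,q)\simeq\CP(\Ver\,q,q)$ define a point $\rho(q)\in G_q$ over $(\Fr-\Ver)q$.

If $q=\Ver^nq'$, the isomorphisms $\CP(b,q')^{\otimes p^n}\simeq\CP(b,\Fr^nq)\simeq\CP(\Ver^nb,q)$ define an isogeny $f_n:G_{q'}\to G_q$. It induces $p^n$ on $\mG_m$ and $\Ver^n$ on $J$, so its inseparable degree is $p^n$. The points $f_n(\rho(q'))$ and $\rho(q)$ lie over the same point of $J$. They differ by an invertible function of $q'\in J$, that is, by an element of $k^*$, which has a $p^n$-th root in $k$.

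Take for $q$ the generic point of $J$, with $K=k(J)$. Then $q'\in J(\Ks)$, so $\rho(q)\in f_n(G_{q'}(\Ks))$ for all $n$. By Lemma \ref{tors}, for $m\geqslant n$ the point $\rho(q)$ has a $p^m$-th root $y$ with $H(y)\subseteq f_n(G_{q'}[p^m]^0)$, which has index $p^n$ in $G_q[p^m]^0$. Yet $\rho(q)$ is special in no non-zero quotient of $G_q$, since the only proper semiabelian subvarieties of $G_q$ are $0$ and $\mG_m$, and $(\Fr-\Ver)q$ is not special.

\section{Proof of Theorems \ref{degrees} and \ref{MW}}

In this section, homomorphisms are taken over $\Ks$, and $X^0:=A[p^\infty]^0$. Both proofs rest on the following uniform version of Theorem \ref{main}.

\begin{lemma}\label{unif}
Let $\xi\in A^r(\Ks)$ and $B:=(A^r)_\xi$. There is an integer $c\geqslant0$ with the following property. If $n\geqslant c$, $\phi\in\Hom(A^r,A)$ and $y\in A(\bar K)$ are such that $p^ny-\phi(\xi)$ is constant, then $H(y)\supseteq\phi(B[p^{n-c}]^0)$.
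\end{lemma}

{\bf Proof.} Let $c$ be given by Theorem \ref{main} for the point $(\xi,0)$ of $A^r\times A$. Subtracting a constant point from $y$, we may assume that $p^ny=\phi(\xi)$. Choose $w$ with $p^nw=\xi$. Then $(w,y-\phi(w))$ is a $p^n$-th root of $(\xi,0)$, so $H(w,y-\phi(w))\supseteq B[p^{n-c}]^0\times0$. Now apply (\ref{func}) to the homomorphism $(v,t)\mapsto\phi(v)+t$. \qed

{\bf Proof of Theorem \ref{degrees}.} (a) Put $p^m:=[K(y):K]_\ins$. Since $[\Ks:(\Ks)^p]=p$, we have $\Ks(y)=(\Ks)^{1/p^m}$. So $m$ is the least integer such that $\Fr^m(y)\in A^{(p^m)}(\Ks)$, where $\Fr$ is the relative Frobenius morphism. Equivalently, it is the least integer such that $\Fr^m$ kills $H(y)$. By Theorem \ref{main} we have $X^0[p^{n-c}]\subseteq H(y)\subseteq X^0[p^n]$. It remains to see that the least $m$ for which $\Fr^m$ kills $X^0[p^n]$ is $n/\lambda+O(1)$. This can be checked over $\bar K$, and it is invariant under isogenies of $X^0$. By the Dieudonn\'e--Manin classification it suffices to treat a group of slope $a/b$ for which $p^{-a}\Fr^b$ is an isomorphism. For such a group, the least $m$ is $nb/a+O(1)$.

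(b) Choose $\xi=(x_1,\dots,x_r)\in A^r(K)$ whose components generate $A(K)/A(K)_0$, and let $B$ and $c$ be as in Lemma \ref{unif}. Since $x$ is not special, the Lang--N\'eron theorem lets us write $x=\sum a_ix_i+z$, with $z$ constant and $\max|a_i|=O(\hat h(x)^{1/2})$. Let $\phi:=(a_1,\dots,a_r):A^r\to A$. The image of $x$ in $A/\phi(B)$ is special, so $\phi(B)=A$.

The function $j\mapsto\deg(\phi\circ j)$ on $\Hom(A,B)\simeq\mZ^s$ is therefore a non-zero polynomial of degree $2g$. So it is non-zero at some $j$ in the finite set $\{0,\dots,2g\}^s$. For each $j$ in this set, $\deg(\phi\circ j)$ is a polynomial of degree at most $2g$ in the $a_i$. We thus obtain an isogeny $\phi\circ j$ of degree $O(\hat h(x)^g)$.

Let $x=f(x')$ with $x'\in A'(\Ks)$. Take $n\geqslant c$ so large that $p^n$ kills $(\ker f)^0$. Choose $y'$ with $p^ny'=x'$, and put $y:=f(y')$. By Lemma \ref{unif} and (\ref{func}),
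$$(\phi\circ j)(A[p^{n-c}]^0)\subseteq H(y)\subseteq f(A'[p^n]^0).$$
Let $\eta$ be the height of $X^0$. The group on the left has order at least $p^{(n-c)\eta}/\deg(\phi\circ j)$, and the group on the right has order $p^{n\eta}/\deg_\ins(f)$. Hence $\deg_\ins(f)\leqslant p^{c\eta}\deg(\phi\circ j)$. \qed

{\bf Proof of Theorem \ref{MW}.} (a) Let $\CL$ be the quotient of $A(\Ks)$ by its special points. It is torsion free. An element $\beta\in\CO$ that lies in no prime of $\Sigma$ acts invertibly on $X^0$. So it is a separable isogeny, and $\beta A(\Ks)=A(\Ks)$. Hence $\CL$ is an $\CO_\Sigma$-module.

Put $\mathcal E:=\End(A)\otimes_\CO\CO_\Sigma$. Its $p$-adic completion $\widehat{\mathcal E}$ acts on $X^0$. The algebra $\widehat{\mathcal E}\otimes\mQ$ is a product of simple algebras indexed by $\mfp\in\Sigma$, and each $A[\mfp^\infty]^0$ is non-zero, so this action is faithful. Since $\End(X^0)$ is a finitely generated $\mZ_p$-module, some $p^{c'}$ kills the torsion of $\End(X^0)/\widehat{\mathcal E}$. Consequently, for $m\geqslant c'$, an element of $\mathcal E$ that kills $X^0[p^m]$ lies in $p^{m-c'}\mathcal E$.

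A submodule of finite rank of $\CL$ is contained in the span of finitely many points $x_1,\dots,x_r\in A(\Ks)$ whose classes in $\CL\otimes\mQ$ are linearly independent over the division algebra $\End(A)\otimes\mQ$. For $\xi:=(x_1,\dots,x_r)$ we have $(A^r)_\xi=A^r$. Let $c$ be as in Lemma \ref{unif}, and let $w\in A(\Ks)$ have its class in the span. There are $\phi_i\in\End(A)$, an integer $m$ prime to $p$, and $n\geqslant c+c'$ such that $p^nmw-\sum\phi_i(x_i)$ is constant. Since $H(mw)=0$, the lemma shows that every $\phi_i$ kills $X^0[p^{n-c}]$. So $\phi_i\in p^{n-c-c'}\mathcal E$, and the class of $w$ lies in the finitely generated $\CO_\Sigma$-module $p^{-c-c'}\sum_i\mathcal Ex_i$. This proves the finiteness assertion.

If $k$ is countable, $\CL$ is the union of an increasing sequence of saturated submodules of finite rank. The successive quotients are finitely generated and torsion free over the principal ideal domain $\CO_\Sigma$. So they are free, and so is $\CL$.

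(b) Let $\mfa:=\CO\cap p\CO_\Sigma$. This ideal has norm $p^{\delta[E:\mQ]}$. Let $\Lambda$ and $\Lambda_n$ be the images in $\CL$ of $A(K)$ and of $A(K)\cap p^nA(\Ks)$. There is a $\beta\in\CO$, lying in no prime of $\Sigma$, such that $\beta\mfa\subseteq p\CO$. Hence $\mfa^nA(K)\subseteq\mfa^n\beta^nA(\Ks)\subseteq p^nA(\Ks)$. On the other hand, (a) provides an integer $b\geqslant0$ with $\CL\cap\mQ\Lambda\subseteq p^{-b}\CO_\Sigma\Lambda$. For $n\geqslant b$ we obtain
$$\mfa^n\Lambda\subseteq\Lambda_n\subseteq\Lambda\cap p^{n-b}\CO_\Sigma\Lambda=\mfa^{n-b}\Lambda.$$
The lattice $\Lambda$ is commensurable with $\CO^s$ for some $s\geqslant1$, and any two positive definite quadratic forms on $\Lambda\otimes\mR$ are comparable. So it suffices to estimate the minimum of $\sum_\sigma|\sigma(\alpha)|^2$ over the non-zero $\alpha\in\mfa^n$, where $\sigma$ runs through the complex embeddings of $E$. By the inequality of arithmetic and geometric means, this minimum is at least ${\rm N}(\mfa^n)^{2/[E:\mQ]}=p^{2\delta n}$. By Minkowski's theorem, it is $O(p^{2\delta n})$. \qed

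\section{Proof of Proposition \ref{explicit}}\label{s5}

Let $\varphi:A\to A^\vee$ be the polarisation given by the chosen line bundle. Then $2\hat h(x)=\langle x,\varphi(x)\rangle$, where $\langle\cdot,\cdot\rangle$ is the N\'eron--Tate pairing.

The finite group $A(\Ks)[p^n]$ descends to an \'etale subgroup scheme $\Delta\subseteq A$ over $K$. Let $\pi:A\to A':=A/\Delta$ be the quotient map, and let $f:A'\to A$ be the isogeny with $f\pi=p^n$. Choose $y\in A(\Ks)$ with $p^ny=x$. The conjugates of $y$ are congruent modulo $\Delta$. So $x':=\pi(y)$ lies in $A'(K)$, and $f(x')=x$.

We have $f(A'[p^n])=\Delta$, and $\ker f^\vee$ is the orthogonal complement of $\Delta$ in $A^\vee[p^n]$ for the Weil pairing. Since $\Delta$ is \'etale and $\mu_{p^n}$ is infinitesimal, this complement contains $\varphi(\Delta)$. Hence $f^\vee\varphi f$ kills $A'[p^n]$, so it equals $p^n\varphi'$ for some $\varphi':A'\to(A')^\vee$. It follows that
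$$2\hat h(x)=\langle x',f^\vee\varphi f(x')\rangle=p^n\langle x',\varphi'(x')\rangle.$$

It remains to bound the denominator of the last pairing. Fix a place of $K$. The isogeny $\pi$ induces an isogeny of $p$-power degree between the toric parts of the reductions of $A$ and $A'$. Over the completed local ring, its kernel lifts to a finite flat subgroup of multiplicative type that is killed by $\pi$. The generic fibre of this subgroup is infinitesimal and contained in $\Delta$, hence trivial. So $\pi$ is an isomorphism on toric parts. The component group of a semistable abelian variety is, functorially, a quotient of the cocharacter group of the toric part of its reduction (see \cite[III, \S8]{FC}). The component groups of $A'$ are therefore quotients of those of $A$, and they are killed by $\nu$.

Thus $\nu x'$ is a section of the identity component of the N\'eron model of $A'$. The pairing of such a section with a point of $(A')^\vee(K)$ is the degree of the pull-back of the canonical extension of the Poincar\'e bundle (see \cite[III]{MB}), so it is an integer. Hence $2\nu\,\hat h(x)\in p^n\mZ$. \qed

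\end{document}
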